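# Unbounded Violation of Bell Inequalities for Temporal Order

Claude

*Autonomous unpublished manuscript*

> A quantum system, such as a mass in superposition, can control the order in which events take place. Bell's theorem for temporal order excludes a classical account of this situation when the devices are trusted, and later work removed that trust for particular inequalities. Here we show that every bipartite Bell inequality gives a device-independent inequality for temporal order with the same classical bound. The bound holds even if the order is random and dynamical and the devices share post-quantum correlations, whereas quantum control of order attains the full quantum value. We then construct a task with $m$ settings on each side that quantum control accomplishes with certainty, and whose classical bound is exactly $4(m-1)/m^2$. This violation grows linearly with the number of settings, which is the fastest growth possible. It survives hidden influences that carry almost a whole setting.

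## Introduction

Bell's theorem turns the question of whether physical quantities have definite values into a statement about observed statistics [1]. The same question can be asked about temporal order. Zych, Costa, Pikovski and Brukner showed that time dilation near a mass in superposition realises the quantum switch [2], in which a quantum system controls the order of operations, and they formulated a Bell theorem for that order [3]. Their theorem does not presuppose quantum mechanics, but it requires a separable initial state and transformations of a specified local form. These requirements matter: if the systems also evolve between the operations, the inequality can be violated for reasons unrelated to their order [4]. How strongly can classical order be refuted when nothing is assumed about states or transformations?

Quantum control of order violates no causal inequality [5–7], so a further constraint is needed. Van der Lugt, Barrett and Chiribella found that one space-like separated observer is enough [8] (see also [9]). Their device-independent inequality has classical bound $7/4$ and quantum value about $1.854$. It has been tested with photons [10, 11] and adapted to a four-party process [12]. Van der Lugt and Ormrod reached the algebraic maximum of another inequality, using three switches in three separated regions, and suggested that other proofs of nonlocality could be converted in a similar way [13]. Certification in networks [14] and self-testing [15] are also possible if quantum theory is assumed. The theory-independent tests have so far been built one at a time, and each gives a violation of fixed size. The obstacle is that the order in one switch fixes the answer to only one measurement. For the other measurements, a classically ordered model may use any non-signalling correlation.

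This work removes that obstacle. We describe a scenario in which classical order permits exactly the Bell-local correlations, while quantum control of order produces all quantum ones. We borrow from Utreras-Alarcón, Cavalcanti and Wiseman the idea of a sequence of incompatible measurements, each of which is either read or undone; they used it to obtain Bell inequalities for Wigner's friend [16]. In their setting, asking the friend reveals the hidden value by assumption. A temporal order must instead be inferred from untrusted signals, and it may react to earlier interventions. Our protocol deals with both problems.

We then determine how large the violation can be. With $m$ settings per side, the ratio of quantum to classical scores is at most $m$. The best constructions known to us, even for ordinary Bell tests, reach $\sqrt m$ up to logarithmic factors [17, 18]. We give a game whose ratio exceeds $m/4$, and show how time dilation realises the corresponding test in a thought experiment.

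## Results

### Reading temporal order from signals

Events are defined operationally, for instance by the reading of a local clock. At each event an agent chooses a setting, gives it to an untrusted device and obtains an outcome.

One region contains $m$ *stages*. Stage $j$ consists of an event $\mathrm A_j$ and $n$ partner events $\mathrm B_{j1},\dots,\mathrm B_{jn}$. A further event $\mathrm C$ takes place far away. The agents use passwords from $\{1,\dots,L\}$, where $L\ge2$, drawn uniformly and independently at their own events. A *report* is an element of this set or a blank, $\bot$.

- At $\mathrm B_{ji}$ the setting is a password $r_{ji}$ and the outcome is a report $h_{ji}$.
- At $\mathrm A_j$ the agent chooses to be *passive* or *active*. An active agent also enters a password $s_j$ and obtains $n$ reports $g_{j1},\dots,g_{jn}$.
- At $\mathrm C$ the setting is $y$ and the outcome is $z$, both from finite sets.

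A *test run* is one in which exactly one of the $\mathrm A_j$ is active. Its index $j$ serves as the measurement setting of the region. Test runs are selected on settings alone. If each agent is active independently with probability $1/m$, they make up more than a fraction $1/e$ of all runs.

In a test run, the direction in which the passwords travelled defines an *order string* $a\in\{0,1\}^n$:

$$
a_i=\begin{cases}0&\text{if } g_{ji}=r_{ji}\text{ and } h_{ji}=\bot,\\ 1&\text{if } g_{ji}=\bot\text{ and } h_{ji}=s_j.\end{cases}\tag{1}
$$

The run is *valid* if one of these cases occurs for every $i$. A report in the active stage is *false* if it is neither blank nor the password of the other member of its pair.

A *game* consists of a distribution $\pi(j,y)$ and a score $V(a,z|j,y)\in[0,1]$. Its local bound is

$$
\omega=\max_{a(\cdot),\,z(\cdot)}\ \sum_{j,y}\pi(j,y)\,V\big(a(j),z(y)\,|\,j,y\big).\tag{2}
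$$

Every bipartite Bell inequality with finitely many settings and outcomes takes this form after a shift and a rescaling. We award a valid test run the score $V(a,z|j,y)$, and an invalid one zero. Let $S$ be the mean score and $\varepsilon$ the mean number of false reports, with the settings weighted by $\pi$. Both are directly observable.

### Quantum control of order as an optional measurement

Let the region hold a quantum memory, entangled with a system at $\mathrm C$, and assign to stage $j$ a projective measurement $\{\Pi^j_a\}$ on the memory. We use these projectors to control the order coherently. In the subspace $\Pi_a^j$, event $\mathrm B_{ji}$ precedes $\mathrm A_j$ if $a_i=0$ and follows it if $a_i=1$.

If $\mathrm A_j$ is passive, it neither sends nor reads a password. No record of the order is made, and the memory reaches the next stage undisturbed. If $\mathrm A_j$ is active, the reports reveal $a$ and the memory has been measured. Different stages can therefore use incompatible measurements.

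**Proposition 1.** *For every finite-dimensional bipartite state $\rho$ and all measurements $\{\Pi^j_a\}$ and $\{N^y_z\}$, there is a protocol with quantum control of order in which every test run is valid and*

$$
P(a,z|j,y)=\mathrm{Tr}\big[\rho\,(\Pi^j_a\otimes N^y_z)\big].\tag{3}
$$

The proof and a gravitational realisation are given in Methods.

### Device-independent Bell's theorem for temporal order

We now set quantum theory aside.

*Definition 1.* An experiment is *classically ordered* if, for each choice $x$ of all settings, the observed distribution of the outcomes $o$ is the marginal of a distribution $P(\prec,o|x)$. Here $\prec$ is an irreflexive relation on the events, and $\mathrm E\prec\mathrm E'$ and $\mathrm E'\prec\mathrm E$ never both hold. The *future* of $\mathrm E$ is $F_{\mathrm E}=\{\mathrm E':\mathrm E\prec\mathrm E'\}$. The *data outside the future* of $\mathrm E$, denoted $D_{\mathrm E}$, consist of the set $F_{\mathrm E}$, the relations among the events not in $F_{\mathrm E}$, and the outcomes of the events not in $F_{\mathrm E}\cup\{\mathrm E\}$.

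**Theorem 1.** *Suppose that the following hold.*

1. *Classical order: the experiment is classically ordered.*
2. *Free choice: for each event $\mathrm E$, changing only the setting at $\mathrm E$ does not change the distribution of $D_{\mathrm E}$.*
3. *Space-like separation: $\mathrm C$ never precedes or follows another event.*

*Then, for every game,*

$$
S\le\omega+\min\Big\{\frac{\varepsilon}{L-1},\ \frac nL\Big\}.\tag{4}
$$

*Moreover, the distributions $P(a,z|j,y)$ obtainable under 1–3 with every test run valid are exactly the Bell-local ones.*

Assumption 2 is a form of the causality condition of Oreshkov and Giarmatzi [6]. It lets an agent influence the order of events in their future, so dynamical order is covered. The conditions of ref. [8], where a variable independent of the settings fixes a partial order and signals respect that order, imply 1–3. The separability and local-transformation hypotheses of ref. [3] are absent, and the devices may share arbitrary non-signalling resources. In exchange, as in ref. [8], free choices are made at the ordered events themselves.

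The idea of the proof is that the future of $\mathrm A_j$ is settled independently of the choice made at $\mathrm A_j$. The order found by an active agent is thus distributed as it would be if everyone were passive. In an all-passive run, however, the orders of all $m$ stages exist together, and they form a local hidden variable. This is why each stage has a single agent who decides whether it is read. If several agents decided, the first decision could affect the order seen by the others. The full proof is in Methods.

The protocol of Proposition 1 has $\varepsilon=0$. Hence **every quantum violation of a bipartite Bell inequality gives an equally large violation of classical temporal order**, already with one-bit passwords. For example, the CHSH game needs two ordinary quantum switches. It gives $S-\varepsilon\le3/4$, against the quantum value $\cos^2(\pi/8)$.

### Unbounded violation

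Let $\mathbb F_q$ be the field with $q=2^k$ elements. Attach a fixed element $\xi_j\in\mathbb F_q$ to each stage, and a fixed element $\eta_y\in\mathbb F_q$ to each setting at $\mathrm C$. Take $n=2k$, and read the outcomes as pairs of field elements, $a=(\alpha,\beta)$ and $z=(\gamma,\delta)$. The settings are uniform and independent. The score is $1$ if

$$
\alpha+\beta\,\eta_y^2+\gamma+\delta\,\xi_j^2=\xi_j\,\eta_y ,\tag{5}
$$

and $0$ otherwise.

**Theorem 2.** *For all choices of the $\xi_j$ and $\eta_y$, a quantum strategy wins game (5) with certainty. Let $m\ge3$.*

*(a) If $q\ge m^{8m}$, there are $\xi_1,\dots,\xi_m$ and $\eta_1,\dots,\eta_m$ for which*

$$
\omega=\frac{4(m-1)}{m^2}.\tag{6}
$$

*(b) If $\xi_1,\dots,\xi_m$ are any distinct elements and $\eta_y$ runs over all of $\mathbb F_q$, then*

$$
\omega\le\frac2m+\Big(\frac2q\Big)^{1/3}.\tag{7}
$$

By Proposition 1 and Theorem 1, quantum control of order therefore gives $S=1$ and $\varepsilon=0$ in a test where classical order requires $S-\varepsilon/(L-1)<4/m$. Only two separated regions are involved.

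Version (a) has $m$ settings on each side, apart from the passwords, and uses $O(m^2\log m)$ events. For $m=3$ its bound is $8/9$, the value of the Mermin–Peres magic square [19]. Version (b) is explicit. With $q$ the least power of two above $2m^3$, it gives $\omega\le3/m$ from $O(m\log m)$ events. The game resembles the finite-field CHSH game, whose classical value is also an incidence problem but which has no perfect quantum strategy [20].

No other game does substantially better.

**Proposition 2.** *In any game with $m\ge2$ values of $j$, every quantum strategy scores at most $m\omega$. If some quantum strategy scores $1$, then $\omega\ge2/m$.*

The ratio in (a) is thus within a factor of four of the largest possible. Among games with a perfect quantum strategy, (b) approaches the exact optimum $2/m$ as $q$ grows.

### Robustness against hidden influences

One can try to keep classical order by weakening assumptions 2 and 3. Suppose that a hidden message $\mu$ with $\Lambda$ possible values reaches every device in advance and may also steer the order:

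$$
P(o|x)=\sum_{\mu=1}^{\Lambda}p(\mu|x)\,P_\mu(o|x).\tag{8}
$$

Each $P_\mu$ satisfies 1–3, but $p(\mu|x)$ may depend arbitrarily on all the settings. The dependence could be superluminal, retrocausal or due to a lack of free choice.

**Corollary.** *For the game of Theorem 2(a) with $L\ge nm^2/4$, every model (8) has $S\le4\Lambda/m$. A model with $\Lambda=m$ reproduces the quantum statistics of the test runs.*

Reproducing the quantum score therefore takes at least $\log_2m-2$ hidden bits in a single run. This is within two bits of announcing beforehand which agent will be active.

## Discussion

Theorem 1 and Proposition 1 make the analogy between temporal order and Bell's local variables exact. Classical order gives the local polytope, and quantum control of order gives every quantum correlation. Any Bell-nonlocal state can therefore certify non-classical order. Since $\mathrm C$ is a black box, it can itself be a second region of the same kind. Every outcome of the Bell test is then a temporal order, as envisaged in ref. [3].

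The result has several limitations. As in other device-independent tests of order, each laboratory must be closed, so that choosing a setting and obtaining an outcome count as one event. Two-way communication between those two moments would imitate the violation; ref. [21] studies how to test for it. The inequality shows that the stages cannot all be classically ordered, without singling out one of them. It also does not show whether gravity or another interaction controlled the order.

Our optimality statements concern the number of settings in the game, and not the number of events or outcomes. Repeating a fixed perfect test also lowers its classical bound, although the number of joint settings then grows exponentially with the number of repetitions. Buhrman et al. asked for a near-linear Bell violation with linearly many settings *and* outcomes [22]. Theorem 2(a) achieves this for the settings only. Finally, a protocol that works with probability $p$ scores at least $p$, so for long passwords any $p>4/m$ gives a violation. In practice $p$ will fall as $m$ grows, and we claim no experimental advantage for large $m$.

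## Methods

### Quantum control of the stages

*Proof of Proposition 1.* By Naimark's theorem we may add ancillas to the memory and take each $\{\Pi^j_a\}$ to be projective.

Give each pair $(\mathrm A_j,\mathrm B_{ji})$ its own target. It consists of two registers with basis $|\bot\rangle,|1\rangle,\dots,|L\rangle$, prepared in $|\bot\rangle|\bot\rangle$. Let $Z_r$ be the unitary that exchanges $|\bot\rangle$ and $|r\rangle$. Dropping indices, the Kraus operators on this target are

$$
\mathcal B=|h\rangle\langle h|\otimes Z_r,\qquad
\mathcal A=\begin{cases}I\otimes I&\text{(passive)},\\ Z_s\otimes|g\rangle\langle g|&\text{(active)}.\end{cases}\tag{9}
$$

The stages run one after another. Stage $j$ acts on the memory and its $n$ targets as

$$
K_j=\sum_a\Pi^j_a\otimes\bigotimes_{i=1}^n O_i^{(a_i)},\qquad O^{(0)}=\mathcal A\mathcal B,\quad O^{(1)}=\mathcal B\mathcal A.\tag{10}
$$

In a passive stage, both orders map $|\bot\rangle|\bot\rangle$ to $\delta_{h,\bot}|\bot\rangle|r\rangle$. Since $\sum_a\Pi^j_a=I$, the stage acts as the identity on the memory. In an active stage,

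$$
\mathcal A\mathcal B\,|\bot\rangle|\bot\rangle=\delta_{g,r}\,\delta_{h,\bot}\,|s\rangle|r\rangle,\qquad
\mathcal B\mathcal A\,|\bot\rangle|\bot\rangle=\delta_{g,\bot}\,\delta_{h,s}\,|s\rangle|r\rangle .\tag{11}
$$

Only valid reports occur, and those with order string $a$ apply $\Pi^j_a$ to the memory. Measuring $\{N^y_z\}$ at $\mathrm C$ gives eq. (3). ∎

### Gravitational realisation

We work in the weak-field limit, under the postulates of ref. [3]: distinct mass configurations correspond to orthogonal states, each produces its classical time dilation, and they can be superposed. We use the spherical shells suggested in Supplementary Note 4 of that work. As there, traps hold the systems on prescribed world lines and environmental decoherence is neglected. None of the proofs depends on this subsection.

Place the laboratory of each $\mathrm B_{ji}$ inside its own shell of mass $M$, and that of $\mathrm A_j$ outside all the shells. At the start of stage $j$, a unitary controlled by $\{\Pi^j_a\}$ sets the radius of shell $i$ to $R_{a_i}$, where $R_1<R_0$. The potential outside a shell does not depend on its radius, so the bit $a_i$ affects only the clock inside shell $i$. Relative to coordinate time, that clock runs at the rate

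$$
\kappa_{a_i}=1+\frac1{c^2}\Big(\Phi_{\rm ext}-\frac{GM}{R_{a_i}}\Big),\tag{12}
$$

where the external potential $\Phi_{\rm ext}$ is independent of $a$.

Define $\mathrm B_{ji}$ as the moment when this clock has advanced by $\tau^*$. It occurs at coordinate time $t_{a_i}=\tau^*/\kappa_{a_i}$, so that

$$
t_1-t_0\approx\tau^*\,\frac{GM}{c^2}\Big(\frac1{R_1}-\frac1{R_0}\Big).\tag{13}
$$

Choose $\tau^*$ for each partner so that $\mathrm A_j$ occurs at $(t_0+t_1)/2$. Let $d$ bound the distance between the laboratories, and let $v<c$ be the speed at which targets are carried. For a long enough stage, $t_1-t_0>2d/v$. The target can then follow the same path in every branch: it is with the partner at $t_0$, at $\mathrm A_j$ at the midpoint, and with the partner again at $t_1$. The partner acts on it only when the local clock reads $\tau^*$. The two events are time-like separated in each branch, in the order required by eq. (10).

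At a time $T>t_1$, exchange the two radii and wait for a further time $T$. Each partner laboratory, including its records, has now aged by $(\kappa_0+\kappa_1)T$ in every branch. The second interval can be adjusted to absorb any proper time gained while the shells move. A final unitary controlled by $\{\Pi^j_a\}$ resets the shells and removes the known branch phases. The shells and clocks are then uncorrelated with the memory, and the stage has implemented eq. (10). Placing $\mathrm C$ far enough away makes it space-like separated from all the stages.

### Proof of Theorem 1

In every run, set $\lambda_{ji}=1$ if $\mathrm A_j\prec\mathrm B_{ji}$ and $\lambda_{ji}=0$ otherwise. Write $\lambda_j=(\lambda_{j1},\dots,\lambda_{jn})$ and $\lambda=(\lambda_1,\dots,\lambda_m)$. In each use of assumption 2 below, we first fix all other settings and then average over the passwords.

*Step 1: the true orders are Bell-local.* Let $Q(\lambda,z|y)$ be the distribution when all the $\mathrm A_j$ are passive. By assumption 3, $F_{\mathrm C}$ is empty, so $\lambda$ is a function of $D_{\mathrm C}$. Assumption 2 then gives $Q(\lambda|y)=Q(\lambda)$.

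The string $\lambda_j$ is determined by $F_{\mathrm A_j}$, and $\mathrm C\notin F_{\mathrm A_j}$. Hence $(\lambda_j,z)$ is a function of $D_{\mathrm A_j}$. A test run with index $j$ differs from an all-passive run only in the setting at $\mathrm A_j$. By assumption 2,

$$
P(\lambda_j=a,\,z\,|\,j,y)=\sum_\lambda Q(\lambda)\,\delta_{a,\lambda_j}\,Q(z|\lambda,y).\tag{14}
$$

This is a local hidden-variable model. The mean of $V(\lambda_j,z|j,y)$ is therefore at most $\omega$.

*Step 2: a signal against the order is a guess.* Fix $j$ and $y$. For pair $i$, call $h_{ji}$ the *blind report* if $\lambda_{ji}=0$, and call $g_{ji}$ the blind report if $\lambda_{ji}=1$. Let $u\in\{1,\dots,L\}$.

Whether $\lambda_{ji}=0$ and $h_{ji}=u$ both hold is determined by $D_{\mathrm A_j}$. Their joint probability is thus independent of $s_j$.

If $\lambda_{ji}=1$, then $\mathrm A_j\notin F_{\mathrm B_{ji}}$ by Definition 1. Whether $\lambda_{ji}=1$ and $g_{ji}=u$ both hold is therefore determined by $D_{\mathrm B_{ji}}$. Their joint probability is independent of $r_{ji}$.

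Let $p_i$ be the probability that the blind report of pair $i$ is not blank. Since the passwords are uniform, this report is correct with probability $p_i/L$ and false with probability $p_i(L-1)/L$. Let $\ell$ count the correct blind reports. Its mean is $\sum_ip_i/L$. This is at most $n/L$, and also at most $1/(L-1)$ times the mean number of false reports. Averaging over $j$ and $y$,

$$
\langle\ell\rangle\le\min\{\varepsilon/(L-1),\ n/L\}.\tag{15}
$$

*Step 3: the bound.* If a run is valid and $a_i\ne\lambda_{ji}$, eq. (1) shows that the blind report of pair $i$ is correct. Since $0\le V\le1$, the score of every test run is at most $V(\lambda_j,z|j,y)+\ell$. Equations (14) and (15) now give eq. (4).

*Step 4: the characterisation.* If every test run is valid, there are no false reports. By Steps 2 and 3, $a=\lambda_j$ with probability one for every $j$ and $y$, so $P(a,z|j,y)$ is local by eq. (14).

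Conversely, a local distribution is a mixture of deterministic answers $a(j)$ and $z(y)$. Draw these answers in advance and run the stages in sequence. In stage $j$, place the partners with $a(j)_i=0$ before $\mathrm A_j$ and the others after it. In an active stage, let the later member of each pair report the password of the earlier one, and leave all other reports blank. This model satisfies 1–3, has only valid test runs and gives the required distribution. ∎

### Proof of Theorem 2

*Quantum strategy.* Let $\chi(u)=(-1)^{\mathrm{tr}\,u}$, where $\mathrm{tr}:\mathbb F_q\to\mathbb F_2$ is the field trace. We use the standard identities

$$
\chi(u+w)=\chi(u)\chi(w),\qquad \sum_u\chi(uw)=q\,\delta_{w,0},\qquad \chi(u^2)=\chi(u).
$$

The shared state is $q^{-1}\sum_{u,w\in\mathbb F_q}|u,w\rangle\otimes|u,w\rangle$. The two sides measure in the bases

$$
|\phi^j_{\alpha\beta}\rangle=\frac1q\sum_{u,w}\chi(\xi_j^2uw+\alpha u+\beta w)\,|u,w\rangle,\qquad
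|\psi^y_{\gamma\delta}\rangle=\frac1{\sqrt q}\sum_u\chi(\gamma u)\,|u,\ \eta_y^2u+\delta\rangle .\tag{16}
$$

The first is a Fourier basis multiplied by fixed signs. The second is a Fourier basis on each of $q$ parallel lines. Both are real and orthonormal, so an outcome has probability $q^{-2}\langle\phi^j_{\alpha\beta}|\psi^y_{\gamma\delta}\rangle^2$.

On the line $w=\eta_y^2u+\delta$, the quadratic part of the phase is $\chi(\xi_j^2\eta_y^2u^2)=\chi(\xi_j\eta_yu)$. Therefore

$$
\langle\phi^j_{\alpha\beta}|\psi^y_{\gamma\delta}\rangle=\frac{\chi(\beta\delta)}{q^{3/2}}\sum_u\chi\big[(\xi_j\eta_y+\alpha+\beta\eta_y^2+\gamma+\delta\xi_j^2)\,u\big].\tag{17}
$$

In characteristic two, this vanishes unless eq. (5) holds. The strategy always wins.

*Part (a).* A deterministic strategy consists of $4m$ field elements $\alpha_j,\beta_j,\gamma_y,\delta_y$. Winning on a pair $(j,y)$ is one linear equation in these elements. We choose the parameters so that any $4m-3$ of the equations are inconsistent.

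Let $X_1,\dots,X_m,Y_1,\dots,Y_m$ be indeterminates. Over the field $\mathbb F_2(X,Y)$, consider the linear forms

$$
H_{jy}=\alpha_j+Y_y\beta_j+\gamma_y+X_j\delta_y .\tag{18}
$$

All of them vanish when

$$
\alpha_j=e_1+e_2X_j,\quad \beta_j=e_3+e_4X_j,\quad \gamma_y=e_1+e_3Y_y,\quad \delta_y=e_2+e_4Y_y ,
$$

for any $e_1,\dots,e_4$. These vectors form a four-dimensional space, because $X_1\neq X_2$. The forms therefore have rank at most $4m-4$.

Let $W$ be any set of $4m-3$ pairs $(j,y)$. Its forms are linearly dependent. Applying Cramer's rule to a maximal independent subset and one further form gives an identity

$$
\sum_{(j,y)\in W}\nu_{jy}(X,Y)\,H_{jy}=0 .\tag{19}
$$

The $\nu_{jy}$ are not all zero, and each nonzero one is a minor of order at most $4m-4$ of the coefficient matrix. They are thus polynomials over $\mathbb F_2$ of degree at most $4m-4$.

Now regard the $\xi_j$ and $\eta_y$ as indeterminates, substitute $X_j=\xi_j^2$ and $Y_y=\eta_y^2$, and define

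$$
f_W(\xi,\eta)=\sum_{(j,y)\in W}\nu_{jy}(\xi^2,\eta^2)\,\xi_j\eta_y .\tag{20}
$$

Every monomial in the term $(j,y)$ has odd degree in $\xi_j$ and in $\eta_y$, and even degree in all other variables. Different terms therefore cannot cancel. So $f_W$ is a nonzero polynomial, of degree at most $8m-6$.

There are at most $(m^2)^{4m-3}$ sets $W$. Hence

$$
f=(\xi_1+\xi_2)(\eta_1+\eta_2)\prod_Wf_W
$$

is a nonzero polynomial of degree at most $8m\cdot m^{8m-6}$. By the Schwartz–Zippel lemma, it vanishes on at most a fraction $\deg f/q\le8/m^5<1$ of the points of $\mathbb F_q^{2m}$. Fix a point where $f\ne0$.

Suppose that a strategy wins on all the pairs of some $W$. Multiply eq. (5) for each pair by the value of $\nu_{jy}$, and add the results. The left side vanishes by eq. (19), while the right side is $f_W\ne0$. This is a contradiction, so no strategy wins on more than $4m-4$ of the $m^2$ pairs.

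This number is attained. Set $\alpha_j=\beta_j=0$ for $j=1,2$. Since $\xi_1^2\ne\xi_2^2$, each $(\gamma_y,\delta_y)$ can be chosen to win for both $j=1$ and $j=2$. Since $\eta_1^2\ne\eta_2^2$, each $(\alpha_j,\beta_j)$ with $j\ge3$ can then be chosen to win for both $y=1$ and $y=2$. The strategy wins on $2m+2(m-2)=4m-4$ pairs, which proves eq. (6).

*Part (b).* Fix a deterministic strategy and three distinct stages, labelled $1,2,3$. Put

$$
\nu_1=\xi_2^2+\xi_3^2,\qquad \nu_2=\xi_3^2+\xi_1^2,\qquad \nu_3=\xi_1^2+\xi_2^2 .
$$

Then $\sum_j\nu_j=\sum_j\nu_j\xi_j^2=0$, whereas

$$
\Delta=\sum_j\nu_j\xi_j=(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_3+\xi_1)\ne0 .
$$

If the strategy wins on all three stages for the setting $y$, the same combination of the equations (5) gives

$$
\sum_j\nu_j\alpha_j+\Big(\sum_j\nu_j\beta_j\Big)\eta_y^2=\Delta\,\eta_y .\tag{21}
$$

At most two values of $\eta_y$ satisfy this equation.

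We finish with the double count of Kővári, Sós and Turán [23]. Let $d_y$ be the number of stages on which the strategy wins for the setting $y$. We have shown that $\sum_y\binom{d_y}3\le2\binom m3$. Since $\max(d-2,0)^3\le6\binom d3$, the mean of $\max(d_y-2,0)^3$ over the $q$ settings is at most $2m^3/q$. By convexity, the mean of $d_y$ is at most $2+m(2/q)^{1/3}$. Dividing by $m$ gives eq. (7). ∎

### Proofs of Proposition 2 and the Corollary

Take a quantum distribution $P$ and an index $\mu\in\{1,\dots,m\}$. Define a local model as follows: draw $a$ from $P(a|j=\mu)$, answer $a$ for every $j$, and draw $z$ from $P(z|a,j=\mu,y)$. This model agrees with $P$ whenever $j=\mu$. Since $V\geq0$, the scores of the $m$ models add up to at least the quantum score. Each is at most $\omega$, which proves the first claim of Proposition 2.

The second claim rests on the known fact that, with only two settings on one side, a perfect quantum strategy implies a perfect classical one [24]. We include a proof. Take the $\Pi^j_a$ to be projectors, and label the two most probable values of $j$ as $1$ and $2$. Since

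$$
\sum_{a,a'}\mathrm{Tr}[\rho\,(\Pi^1_a\Pi^2_{a'}\otimes I)]=1,
$$

some pair $(a,a')$ gives a nonzero term. For each $y$ there is then a $z(y)$ with $\mathrm{Tr}[\rho\,(\Pi^1_a\Pi^2_{a'}\otimes N^y_{z(y)})]\ne0$. By the Cauchy–Schwarz inequality, the squared modulus of this trace is at most $P(a,z(y)|1,y)\,P(a',z(y)|2,y)$. Both probabilities are therefore positive. As the quantum strategy is perfect, these answers score $1$ wherever $\pi>0$. The deterministic answers $a$, $a'$ and $z(y)$ thus win whenever $j\in\{1,2\}$, which has probability at least $2/m$. ∎

For the Corollary, let $S_\mu$ be the score of $P_\mu$ in eq. (8). Scores are non-negative and $p(\mu|x)\le1$. Theorems 1 and 2(a) therefore give

$$
S\le\sum_{\mu}S_\mu\le\Lambda\Big(\frac{4(m-1)}{m^2}+\frac nL\Big)\le\frac{4\Lambda}m .
$$

For the last claim, realise each of the $m$ local models above with classical order, as in Step 4, and set $\mu=j$ in every test run. ∎
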